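# Powers of cover ideals of chordal graphs: how far the Herzog–Hibi–Ohsugi conjecture fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang and Vu attached a chordal graph $H(F)$ to each graph $F$ and gave a sufficient condition for a power of its cover ideal not to be componentwise linear. We determine exactly which graphs $F$ give such a power. We then prove that the regularity formula predicted by the Herzog–Hibi–Ohsugi conjecture nevertheless holds for all powers and all chordal graphs. We also show that the conjecture holds for strongly chordal graphs, that its smallest counterexamples have twelve vertices, and that the first failure can occur at any exponent $s\ge2$.

## 1. Introduction

Fix a field $\Bbbk$. The cover ideal $J(G)$ of a graph $G$ is generated by the monomials $x_C=\prod_{v\in C}x_v$, where $C$ is a vertex cover. Let $\tau_{\max}(G)$ be the largest size of a minimal vertex cover.

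### Previous results

Francisco and Van Tuyl [FV] proved that $J(G)$ is componentwise linear when $G$ is chordal. Herzog, Hibi and Ohsugi [HHO] conjectured the same for all powers. This would imply $\operatorname{reg}J(G)^s=s\,\tau_{\max}(G)$.

The conjecture is known for Cohen–Macaulay chordal graphs [HHO], generalized star graphs [Mo], split graphs [E], trees [KK], fully clique-whiskered graphs [LW], and some other constructions; see [HVT, HM]. An analogue for simplicial trees was proved in [BKK].

Hang and Vu [HV] recently disproved the conjecture. Let $F$ be a graph on $\{1,\dots,n\}$ without isolated vertices. Their chordal graph $H(F)$ has a clique $\{x_1,\dots,x_n\}$ and, for each edge $e=ij$ of $F$, two more vertices $y_e,z_e$ and edges $x_iy_e,\ x_jy_e,\ y_ez_e$. Let $\Delta_q(F)$ be the complex generated by the independent $q$-sets of $F$. The graph $F$ is *sequentially Cohen–Macaulay* if all nonvoid $\Delta_q(F)$ are Cohen–Macaulay.

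> **Theorem** [HV, Theorem 1.1]. If $\Delta_q(F)$ is not Cohen–Macaulay, then $J(H(F))^s$ is not componentwise linear for any $s\ge q$.

Their smallest example, $H(C_4)$, has twelve vertices.

### New results

An *obstruction* in $F$ is a subgraph $B$, not necessarily induced, such that

- $B\cong K_{2,m}$ with $m\ge2$, or $B\cong C_m$ with $m\ge6$; and
- $F-V(B)$ has no isolated vertices (it may be empty).

**Theorem A.** *Let $F$ be a graph on $n\ge2$ vertices without isolated vertices. The following are equivalent.*

1. *All powers of $J(H(F))$ have linear quotients.*
2. *All powers of $J(H(F))$ are componentwise linear.*
3. *$J(H(F))^{\lfloor n/2\rfloor}$ is componentwise linear.*
4. *Every spanning subgraph of $F$ without isolated vertices is sequentially Cohen–Macaulay.*
5. *$F$ has no obstruction.*

In particular, these conditions do not depend on $\Bbbk$. Proposition 3.1 also gives an exact criterion for each fixed exponent, and the theorem of Hang and Vu is a special case of one of its implications. The improvement is strict. For example, every $K_n$ with $n\ge4$ gives a counterexample, although $K_n$ is Cohen–Macaulay.

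The numerical prediction of the conjecture survives in full.

**Theorem B.** *For every chordal graph $G$ with an edge and every $s\ge1$,*
$$\operatorname{reg}J(G)^s=s\,\tau_{\max}(G).$$
*More precisely, if $\beta_{i,M}(J(G)^s)\ne0$ for a monomial $M$, then $M$ is the product of $s$ minimal generators of $J(G)$ and a squarefree monomial of degree $i$.*

To our knowledge, for $s\ge2$ the formula was known only for special classes of chordal graphs, such as those above.

**Theorem C.** *Let $G$ be a chordal graph.*

1. *If $G$ is strongly chordal, then all powers of $J(G)$ have linear quotients. This includes all interval graphs and all block graphs.*
2. *If $G$ has at most eleven vertices, then all powers of $J(G)$ are componentwise linear.*
3. *If $J(G)^{s+1}$ is componentwise linear, then so is $J(G)^s$.*
4. *For each $k\ge1$, the ideal $J(H(C_{3k+1}))^s$ is componentwise linear if and only if $s\le k$.*

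## 2. Packing sets

For $b\in\mathbb N^V$ and $K\subseteq V$, write $b(K)=\sum_{v\in K}b_v$ and $|b|=b(V)$. Unit vectors are denoted $e_v$, and indicator vectors $\mathbf 1_K$. Open and closed neighborhoods are denoted $N(\cdot)$ and $N[\cdot]$. We abbreviate "componentwise linear" to CL.

We use four standard facts about a monomial ideal $I$.

- **(F1)** $\beta_{i,M}(I)=\dim\widetilde H_{i-1}(\mathcal K^M;\Bbbk)$, where $\mathcal K^M=\{\sigma: x_\sigma\mid M,\ M/x_\sigma\in I\}$ is the upper Koszul complex [MS, Theorem 1.34]. This number is zero unless $M\in I$ and $M$ divides the least common multiple of the generators.
- **(F2)** Let $I_{\le d}$ be generated by the elements of $I$ of degree at most $d$. Then $I$ is CL if and only if $\operatorname{reg}I_{\le d}\le d$ for all $d$. This is the truncation criterion of [EG], since $I_{\langle d\rangle}=(I_{\le d})_{\ge d}$.
- **(F3)** An ideal with linear quotients is CL [JZ].
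- **(F4)** For a simplicial complex $\Gamma$ on $V$, the ideal $(x_{V\setminus\sigma}:\sigma\in\Gamma)$ is CL if and only if all pure skeleta of $\Gamma$ are Cohen–Macaulay [HH, Theorem 2.1].

### Down-sets

A *down-set* is a finite nonempty set $P\subseteq\mathbb N^V$ closed under decreasing coordinates. Choose $a\in\mathbb N^V$ with $a\ge b$ for all $b\in P$, and put
$$I(P)=(x^{a-b}:b\in P).$$
The choice of $a$ affects this ideal only by a monomial factor. Its minimal generators correspond to the maximal elements of $P$.

We call $P$ *CL* if $I(P)$ is CL, and *shellable* if $I(P)$ has linear quotients. Explicitly, a *shelling* is an order on the maximal elements with the following property: whenever $b'$ precedes $b$, there is $w$ such that $b'_w<b_w$ and $b-e_w$ lies below a maximal element preceding $b$.

The *link* of $g\in P$ is $P/g=\{b\in\mathbb N^V:g+b\in P\}$. A link of a link is a link. A down-set *vanishes on* $Z\subseteq V$ if all its elements do; we may then discard the coordinates in $Z$.

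**Lemma 2.1.** *Shellability and the CL property pass to links.*

*Proof.* A shelling restricts to the maximal elements above $g$. Indeed, $b,b'\ge g$ and $b'_w<b_w$ imply $b-e_w\ge g$.

Define $I(P/g)$ using the vector $a-g$. It is then generated by the monomials of $I(P)$ dividing $x^{a-g}$. By (F1), each nonzero multigraded Betti number of $I(P/g)_{\le d}$ equals the corresponding one of $I(P)_{\le d}$. Apply (F2). ∎

The next lemma is the shedding-vertex argument of [BW]. Suppose $u=\max\{b_i:b\in P\}\ge1$. Call $i$ *shedding* if for every $b\in P$ with $b_i=u$ there is $j\ne i$ with $b-e_i+e_j\in P$.

**Lemma 2.2.** *If $i$ is shedding, and both $P'=\{b\in P:b_i<u\}$ and $P/ue_i$ are shellable, then $P$ is shellable.*

*Proof.* A maximal element $b'$ of $P'$ is maximal in $P$. Otherwise $b'+e_i\in P\setminus P'$, and shedding gives $b'+e_j\in P'$.

List the maximal elements of $P'$ first, followed by those with $b_i=u$, using the two given shellings. For a pair from different groups, $w=i$ satisfies the shelling condition. ∎

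### Nest points

Let $\mathcal E$ be a family of subsets covering $V$, with *capacities* $c_K\in\mathbb N$ for $K\in\mathcal E$. The associated *packing set* is
$$P=\{b\in\mathbb N^V:b(K)\le c_K\text{ for all }K\in\mathcal E\}.$$
A member $K$ is *tight* at $b$ if $b(K)=c_K$.

Every link of $P$ is a packing set of $\mathcal E$. A link vanishing outside $W$ is a packing set of the *trace* $\mathcal E|_W=\{K\cap W:K\in\mathcal E\}$.

A vertex is a *nest point* if the members containing it form a chain under inclusion. The following lemma adapts Woodroofe's shedding-face argument for chordal clutters [W].

**Lemma 2.3.** *Let $v$ be a nest point, and let $K_v$ be the smallest member containing $v$. Then $P$ is shellable (respectively CL) if and only if every link of $P$ vanishing on $K_v$ is shellable (respectively CL).*

*Proof.* Necessity is Lemma 2.1.

For sufficiency, let $b$ be maximal. Some member containing $v$ is tight at $b$. Let $K$ be the smallest such member, and let $g(b)$ be the restriction of $b$ to $K$, extended by zero.

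Put $g=g(b)$. Every element of $P$ above $g$ agrees with $g$ on $K$. Hence $P/g$ vanishes on $K\supseteq K_v$. Moreover, the maximal elements $b'$ with $g(b')=g$ are exactly the maximal elements above $g$. Call them the *class* of $g$.

Order the classes by weakly decreasing $g_v$. For the class of $g$, put $D=\operatorname{supp}(g)\setminus\{v\}$. Each $b$ in this class has two properties.

(a) *If $b'$ lies in an earlier class, then $b'_w<b_w$ for some $w\in D$.* This holds because $b'\not\ge g$ while $b'_v\ge g_v$.

(b) *For each $w\in D$, the vector $b-e_w$ lies below some $b''$ in an earlier class, with $|b''|\ge|b|$.* Indeed, every member containing $v$ that is tight at $b$ contains $K$, and hence $w$. So $b-e_w+e_v\in P$, and we take $b''$ maximal above it.

By (a) and (b), concatenating shellings of the links $P/g$ gives a shelling of $P$.

For the CL statement, fix $d$ and add the minimal generators of $I(P)_{\le d}$ class by class. Let $A$ be generated by those from classes before $g$. Let $B=I(P/g)_{\le d}$ be generated by those from the class of $g$, and suppose $B\neq0$.

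By (a) and (b), $A:f=\mathfrak p:=(x_w:w\in D)$ for every minimal generator $f$ of $B$. Thus
$$(A+B)/A\cong B/\mathfrak pB.$$
For each $w\in D$, all minimal generators of $B$ have the same exponent of $x_w$. These variables therefore form a regular sequence on $B$, and $\operatorname{reg}(B/\mathfrak pB)=\operatorname{reg}B\le d$. Induction over the classes gives $\operatorname{reg}I(P)_{\le d}\le d$. ∎

Call $\mathcal E$ *$\beta$-acyclic* if its trace on every nonempty set has a nest point. Lemma 2.3 and induction on $|V|$ give the following.

**Corollary 2.4.** *Every packing set of a $\beta$-acyclic family is shellable.*

### Chordal graphs

A chordal graph $G$ on $V$ has a *clique tree* $T$ [G]. Its nodes are the maximal cliques, and for each vertex $v$ the nodes containing $v$ form a subtree $T_v$. Distinct vertices are adjacent exactly when their subtrees meet. When $T$ is rooted, the *top* of a subtree is its node nearest the root.

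We use the following coloring fact.

- **(F5)** If a finite multiset of subtrees covers each node at most $s$ times, it can be colored with $s$ colors so that subtrees of the same color are disjoint.

To see this, color greedily in order of increasing depth of the top. Any earlier subtree meeting the current one contains its top.

Let $\mathcal C$ be the family of maximal cliques. Let $P_s(G)$ be its packing set with all capacities equal to $s$. By (F5), the elements of $P_s(G)$ are exactly the sums of $s$ indicator vectors of independent sets. Therefore
$$J(G)^s=(x^{s\mathbf 1_V-b}:b\in P_s(G))=I(P_s(G)).\tag{1}$$

## 3. Proof of Theorem A

### A criterion for each exponent

For $\kappa\in\mathbb N^{E(F)}$, put
$$Q(F,\kappa,s)=\{b\in\mathbb N^{V(F)}:|b|\le s,\ \ b_i+b_j\le\kappa_{ij}\text{ for }ij\in E(F)\}.$$

**Proposition 3.1.** *The ideal $J(H(F))^s$ is CL (respectively has linear quotients) if and only if $Q(F,\kappa,s)$ is CL (respectively shellable) for every $\kappa$.*

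*Proof.* The set $P=P_s(H(F))$ is defined by the inequalities for the cliques $\{x_1,\dots,x_n\}$, $\{x_i,x_j,y_e\}$ and $\{y_e,z_e\}$. Each $z_e$ is a nest point. Applying Lemma 2.3 to these points in turn, it suffices to test the links $P/g$ vanishing on all $y_e$ and $z_e$.

Such a $g$ satisfies $g_{y_e}+g_{z_e}=s$ for all $e$. Let $g'$ be obtained from $g$ by setting its $x$-coordinates to zero. Then $P/g$ is a link of $P/g'$, and $P/g'=Q(F,\kappa,s)$ with $\kappa_e=g_{z_e}$.

Every $\kappa$ with entries at most $s$ occurs in this way. Larger entries can be replaced by $s$ without changing $Q(F,\kappa,s)$. Lemma 2.1 completes the proof. ∎

**Corollary 3.2.** *Let $B$ be a subgraph of $F$ such that neither $B$ nor $F-V(B)$ has an isolated vertex. If $\Delta_q(B)$ is not Cohen–Macaulay, then $J(H(F))^s$ is not CL for any $s\ge q$.*

*Proof.* Put $\kappa=1$ on the edges of $B$, $\kappa=0$ on the edges of $F-V(B)$, and $\kappa=2$ on all other edges. Then $Q(F,\kappa,s)$ consists of the indicator vectors of the independent sets of $B$ of size at most $s$. Apply (F4). ∎

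The case $B=F$ is the theorem of Hang and Vu.

The implications (1)⇒(2)⇒(3) of Theorem A are clear, and Corollary 3.2 gives (2)⇒(4).

Suppose that $B$ is an obstruction. For $m\ge2$, the complex $\Delta_2(K_{2,m})$ is disconnected and one-dimensional. A cycle is sequentially Cohen–Macaulay only if its length is $3$ or $5$ [FV, Proposition 4.1]. So $\Delta_q(B)$ is not Cohen–Macaulay for some $q\le\lfloor n/2\rfloor$, and (3) fails.

Condition (4) fails as well. The independence complex of $B$ is a link in that of the spanning subgraph $B\sqcup(F-V(B))$, and sequential Cohen–Macaulayness passes to links.

It remains to prove (5)⇒(1).

### Graphs without obstructions

A *guard* of a subgraph $B$ of $F$ is an isolated vertex of $F-V(B)$.

**Lemma 3.3.** *If $F$ has no obstruction, then every cycle of length other than $3$ and $5$ has a guard of degree at most two in $F$.*

*Proof.* Call a cycle of length other than $3,5$ *exceptional* if all its guards have degree at least three.

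Suppose $C$ is exceptional of length $m\ge6$. Since $C$ is not an obstruction, it has a guard $y$. Among three neighbors of $y$, two are joined by an arc of $C$ of even length $\ell$. If $m$ is even, choose the arc with $\ell\le m/2$. This arc and $y$ form an even cycle $C'$.

The remaining $m-\ell-1$ vertices of $C$ are consecutive. Their number is even if $m$ is odd, and at least two if $m$ is even. So none of them guards $C'$. A guard of $C'$ therefore lies outside $C$, is not adjacent to $y$, and is a guard of $C$.

Thus $C'$ is exceptional. It is shorter than $C$ when $m$ is even. Repeating the construction yields an exceptional $4$-cycle.

It remains to exclude an exceptional $4$-cycle $1234$. Let $Y_1$ be the set of its guards adjacent to both $1$ and $3$. Let $Y_2$ consist of its other guards; these are adjacent to both $2$ and $4$. Take the complete bipartite subgraph with parts

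- $\{1,3\}$ and $\{2,4\}\cup Y_1$, if $Y_2=\varnothing$;
- $\{2,4\}$ and $\{1,3\}\cup Y_2$, if $Y_1=\varnothing$;
- $\{1,3\}$ and $\{4\}\cup Y_1$, otherwise.

In each case this is an obstruction. In the last case, note that $2$ is adjacent to every vertex of the nonempty set $Y_2$. ∎

Call a pair $(F,U)$ with $U\subseteq V(F)$ *tame* if

- $U$ is an independent set of vertices of degree two with pairwise distinct neighborhoods; and
- every cycle of length other than $3,5$ has a guard in $U$.

In this definition $F$ may have isolated vertices. If $(F,U)$ is tame and $i\notin U$, then $(F-i,\,U\setminus N(i))$ is tame. Deleting an edge with no endpoint in $U$ also preserves tameness.

**Lemma 3.4.** *Let $(F,U)$ be tame, with $F$ nonempty and of minimum degree at least two. Then $F$ contains one of the following:*

- **(T)** *a triangle $p,j,q$ with $\deg j=2$ and $p,q\notin U$;*
- **(P)** *a $5$-cycle $p,j,q,q',j'$ with $\deg j=\deg j'=2$ and $p,q,q'\notin U$.*

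*Proof.* A triangle meeting $U$ gives (T). A $5$-cycle containing two vertices of $U$ gives (P). Assume that neither exists.

*Claim. Every cycle meeting $U$ is a $5$-cycle with exactly one vertex of $U$.*

Take a counterexample $C$ with the fewest vertices outside $U$. Its length is not $3$ or $5$, so it has a guard $y\in U$. The two neighbors of $y$ lie outside $U$ and split $C$ into two arcs.

Each arc has an interior vertex outside $U$. Otherwise, since $U$ is independent, either $y$ lies on a triangle or another vertex of $U$ has the same neighborhood as $y$. Hence each of the two cycles formed by $y$ and an arc has fewer vertices outside $U$ than $C$ does. One of them contains two vertices of $U$, contradicting minimality. This proves the claim.

Let $D$ be a block of $F$ containing at most one cut vertex. By the degree assumption, $D$ is $2$-connected.

Suppose $D$ misses $U$. A guard in $U$ of a cycle of $D$ would belong to $D$, so all cycles of $D$ have length $3$ or $5$. A $2$-connected graph without even cycles is an odd cycle. Thus $D$ gives (T) or (P), with $p$ chosen as the cut vertex if there is one.

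Now suppose $y\in D\cap U$, with neighbors $p,q$. By the claim, every $p$–$q$ path in $D-y$ has length three and avoids $U$. Choose such a path $p,a,a',q$. By symmetry, assume that $a$ is not a cut vertex of $F$. Note that $a$ is not adjacent to $q$.

Suppose $a$ has a neighbor $c\notin\{p,a'\}$. The edge $ac$ lies in $D$, and so lies on a cycle through $y$. This cycle must be $y,p,a,c,q$. Then $a,a',q,c$ is a $4$-cycle. Its guard in $U$ lies on a cycle of length $3$ or $4$, contradicting the claim.

Hence $\deg a=2$, and $p,y,q,a',a$ gives (P). ∎

### Shelling

A *system on $(F,U)$* is a packing set of the form
$$P=\{b\in Q(F,\kappa,s):b_i\le u_i\text{ for all }i\notin U\},$$
where $s$, the $\kappa_{ij}$ and the $u_i$ are nonnegative integers. It is also a system on $(F,U')$ for every $U'\subseteq U$, since we may add the bounds $b_i\le s$. A link of $P$ vanishing on $Z$ is a system on $(F-Z,\,U\setminus N[Z])$.

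**Proposition 3.5.** *Every system on a tame pair is shellable.*

*Proof.* Induct first on $|V(F)|$ and then on $|E(F)|+\sum_{i\notin U}u_i$. The empty graph is trivial. By induction, every link of $P$ vanishing at a vertex outside $U$ is shellable.

A vertex of degree at most one lies outside $U$ and is a nest point, so Lemma 2.3 applies to it. We may therefore assume that the minimum degree is at least two.

Let $i\notin U$. If $u_i=0$, then $P$ vanishes at $i$ and we are done. If $u_ie_i\notin P$, we can lower $u_i$ without changing $P$. Similarly, an edge $ij$ with $i,j\notin U$ and $\kappa_{ij}\ge u_i+u_j$ can be deleted. So we may assume that $u_i=\max_{b\in P}b_i\ge1$ for all $i\notin U$, and that
$$\kappa_{ij}<u_i+u_j\quad\text{for every edge }ij\text{ with }i,j\notin U.\tag{2}$$

By Lemma 2.2 and induction, it suffices to find a shedding vertex outside $U$. Suppose there is none. For each $i\notin U$, choose $b^i\in P$ with $b^i_i=u_i$ such that $b^i-e_i+e_j\notin P$ for all $j\ne i$.

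Consider a path $i,j,k$ with $\deg j=2$ and $i,k\notin U$. Put
$$\lambda(i,j,k)=(\kappa_{jk}-u_k)-(\kappa_{ij}-u_i),$$
so that $\lambda(k,j,i)=-\lambda(i,j,k)$.

We have $b^i_j\le\kappa_{ij}-u_i$. If $j\notin U$, this is less than $u_j$ by (2). Thus the only inequality that $b^i-e_i+e_j$ can violate is the one for $jk$. Hence $b^i_j+b^i_k=\kappa_{jk}$, which gives
$$b^i_k\ge u_k+\lambda(i,j,k).\tag{3}$$

Now apply Lemma 3.4.

In case (T), inequality (2) for the edge $pq$ gives $b^p_q<u_q$. So $\lambda(p,j,q)<0$ by (3). Symmetrically $\lambda(q,j,p)<0$, a contradiction.

In case (P), inequality (3) and $b^q_p\le u_p$ give $\lambda(q,j,p)\le0$. So $\lambda(p,j,q)\ge0$, and likewise $\lambda(p,j',q')\ge0$. By (3), $b^p_q\ge u_q$ and $b^p_{q'}\ge u_{q'}$. This contradicts (2) for the edge $qq'$. ∎

*Proof of (5)⇒(1).* Let $Z$ consist of the leaves of $F$ and their neighbors. In the family defining $Q(F,\kappa,s)$, each leaf is a nest point, and the smallest member containing it is its edge. By Proposition 3.1 and repeated use of Lemma 2.3, it suffices to shell the links of $Q(F,\kappa,s)$ that vanish on $Z$.

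Let $U$ be the set of vertices outside $N[Z]$ that have degree two and whose neighbors both have degree at least three. All degrees here are taken in $F$. The links in question are systems on $(F-Z,U)$. By Proposition 3.5, it remains to check that this pair is tame.

The set $U$ is independent, and its vertices have degree two in $F-Z$.

Suppose two vertices of $U$ have the same neighborhood $\{p,q\}$. Let $R$ be the set of all vertices of $F$ with this neighborhood. The complete bipartite subgraph with parts $\{p,q\}$ and $R$ is not an obstruction, so it has a guard. This guard is not adjacent to $R$ and is not in $R$. It is therefore a leaf adjacent to $p$ or $q$, contradicting $p,q\notin Z$.

Finally, let $C$ be a cycle of $F-Z$ of length other than $3,5$. Lemma 3.3 gives a guard $y$ of $C$ in $F$, of degree one or two. Its neighbors lie on $C$, so they are outside $Z$ and have degree at least three. Thus $y$ is neither a leaf nor adjacent to a leaf, and $y\in U$. ∎

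## 4. Proof of Theorem B

Write $J=J(G)$ and $P=P_s(G)$. If $f$ is a minimal generator of the squarefree ideal $J$, then $f^s$ is a minimal generator of $J^s$. Hence $\operatorname{reg}J^s\ge s\,\tau_{\max}(G)$. The reverse inequality follows from the multigraded statement, which we now prove.

Suppose $\beta_{i,M}(J^s)\ne0$. By (F1) and (1), $M=x^{s\mathbf 1_V-b}$ for some $b\in P$. We must find an $i$-set $\sigma$ such that $b+\mathbf 1_\sigma$ is a sum of $s$ indicator vectors of *maximal* independent sets.

### Step 1: choosing $\sigma$

We use deletions and links, as in Meshulam's work on domination and homology [Me]. For $g\in P$ and $W\subseteq V$, put
$$\Delta(g,W)=\{\rho\subseteq W:g+\mathbf 1_\rho\in P\}.$$
Call $(g,W)$ *essential* if
$$\widetilde H_{i-1-(|g|-|b|)}(\Delta(g,W);\Bbbk)\ne0.$$
By (F1), the pair $(b,V)$ is essential.

Let $(g,W)$ be essential and let $w\in W$. By the exact sequence for the deletion and link of $w$, at least one of the following holds:

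- $(g,W\setminus w)$ is essential;
- $g+e_w\in P$ and $(g+e_w,W\setminus w)$ is essential.

To *process* $w$ means to pass to one such pair. In the second case we say that $w$ is *added*.

We process all vertices in rounds, starting from $(g_0,W_0)=(b,V)$. At the start of round $r$, choose a simplicial vertex $v_r$ of the chordal graph $G[W_{r-1}]$. Then
$$Q_r=N[v_r]\cap W_{r-1}$$
is a clique. For $w\in Q_r$, put
$$\mu_r(w)=\min\{s-g_{r-1}(K):K\in\mathcal C,\ v_r,w\in K\}.$$

Process the vertices of $Q_r\setminus v_r$ in weakly increasing order of $\mu_r$. Stop as soon as some maximal clique containing $v_r$ is tight at the current vector, possibly before processing any vertex. This must happen. Otherwise, once all of $Q_r\setminus v_r$ had been processed, the current complex would be a cone with apex $v_r$, and the pair would not be essential.

End the round by processing $v_r$, which cannot be added. Let $(g_r,W_r)$ be the resulting pair, and let $\sigma_r\subseteq Q_r$ be the set added in this round.

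We claim that
$$\mu_r(w)\le|\sigma_r|\quad\text{for every vertex }w\text{ processed in round }r.\tag{4}$$
Let $K\ni v_r$ be a tight clique that stopped the round. Then $s-g_{r-1}(K)=|\sigma_r\cap K|\le|\sigma_r|$, which proves (4) for $v_r$. If other vertices were processed, the last of them made $K$ tight, so it lies in $K$ and satisfies (4). The earlier ones satisfy (4) by the choice of order.

At the end we have an essential pair $(g,\varnothing)$, where $g=b+\mathbf 1_\sigma$ and $\sigma=\bigsqcup_r\sigma_r$. Since $\Delta(g,\varnothing)=\{\varnothing\}$ has homology only in degree $-1$, we obtain $|\sigma|=i$.

### Step 2: decomposing $g$

Fix a clique tree $T$. For each vertex $v$, take $g_v$ *tokens* labeled $v$, each initially occupying the subtree $T_v$. If $v\in\sigma_r$, designate one of these as a *token of round $r$*. The *load* of a node is the number of tokens occupying it. Initially the load of $K$ is $g(K)\le s$.

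Enlarge the occupied subtrees in phases $r=1,2,\dots$. In phase $r$, repeat the following operation as long as possible: extend the subtree of a token of round $r$ by one adjacent node that belongs to $T_{v_r}$ and has load less than $s$.

All loads remain at most $s$. After the last phase, use (F5) to color the tokens with $s$ colors. Tokens of one color occupy disjoint subtrees, so their labels are distinct and nonadjacent. Thus
$$g=\mathbf 1_{A_1}+\dots+\mathbf 1_{A_s},$$
where $A_j$ is the independent set of labels of color $j$.

### Step 3: every $A_j$ is maximal

Let $w$ be any vertex, processed in round $r$. We show that every $A_j$ meets $N[w]$.

Put $R=T_w\cap T_{v_r}$. This subtree contains a maximal clique containing $Q_r$, and every token of round $r$ occupies that node.

Suppose no node of $R$ has load $s$ at the end of phase $r$. Since no further extension is possible, every token of round $r$ then occupies all of $R$. By (4), some node $K$ of $R$ has load at least $g_{r-1}(K)+|\sigma_r|\ge s$, a contradiction.

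So some node $K$ of $R$ has load $s$ at the end of phase $r$. The tokens then occupying $K$ receive all $s$ colors. Let $v$ be the label of any one of them.

If $v\in K$, then $v\in N[w]$. Otherwise the token reached $K$ in a phase $r'\le r$. In that case $v\in\sigma_{r'}\subseteq Q_{r'}$ and $v_{r'}\in K$. Since $w\in K$ and $w\in W_{r-1}\subseteq W_{r'-1}$, we also have $w\in Q_{r'}$. As $Q_{r'}$ is a clique, again $v\in N[w]$.

Hence all the $A_j$ are maximal independent sets, and
$$M=x_\sigma\prod_{j=1}^s x_{V\setminus A_j}$$
is the required factorization. ∎

## 5. Proof of Theorem C

### Part 1: strongly chordal graphs

By definition [Fa], a strongly chordal graph has a vertex order with the following property: if $p<p'$, $v<w$, $v,w\in N[p]$ and $v\in N[p']$, then $w\in N[p']$. This is a perfect elimination order. Thus a maximal clique with first vertex $p$ equals $\{w\in N[p]:w\ge p\}$.

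Let $v$ be the first vertex of a nonempty set $W$. Let $K,K'$ be distinct maximal cliques containing $v$, with first vertices $p<p'$. Each $w\in K\cap W$ satisfies $w\ge v\ge p'$ and lies in $N[p']$. So $K\cap W\subseteq K'\cap W$.

Hence $v$ is a nest point of $\mathcal C|_W$, and $\mathcal C$ is $\beta$-acyclic. Apply Corollary 2.4 and (1). ∎

Given (1) and Lemma 2.1, this part can also be deduced from the weighted theorem for simplicial trees in [BKK].

### Part 2: at most eleven vertices

Call a family *good* if all its packing sets are CL.

**Lemma 5.1.** *Let $\mathcal E$ cover $W$. Let $\mathcal E'$ consist of $W$ and the members of $\mathcal E$ of size at most $|W|-2$. If $\mathcal E'$ is $\beta$-acyclic, then $\mathcal E$ is good.*

*Proof.* Let $P$ be a packing set of $\mathcal E$. Consider a nonempty slice $\{b\in P:|b|=t\}$, and let $L_t$ be generated by the corresponding monomials $x^{a-b}$.

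When $|b|=t$, an inequality for $W\setminus w$ is a lower bound on $b_w$. So the slice equals $\{b\in P':|b|=t,\ b\ge g\}$, where $P'$ is a packing set of $\mathcal E'$ with capacity $t$ on $W$, and $g\in P'$. Up to a monomial factor, $L_t$ is therefore the lowest-degree component of $I(P'/g)$. It has a linear resolution by Corollary 2.4.

Put $d=|a|-t$. The ideal $I(P)_{\le d}$ is generated by the $x^{a-b'}$ with $b'\in P$ and $|b'|\ge t$. For $0\le b\le a$, the upper Koszul complexes of $I(P)_{\le d}$ and $L_t$ at $x^{a-b}$ have the same faces of size at most $t-|b|$.

Their $i$th Betti numbers in this degree thus agree when $i<t-|b|$, that is, when $|a-b|-i>d$. Hence $\operatorname{reg}I(P)_{\le d}\le d$. The case $t=0$ also covers all $d>|a|$. Apply (F2). ∎

Let $G$ be chordal with $|V|\le11$. We show by induction on $|W|$ that $\mathcal C|_W$ is good whenever $V\setminus W$ is a union of maximal cliques. The case $W=V$ proves Part 2.

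If $\mathcal C|_W$ has a nest point, apply Lemma 2.3 and induction. If $|W|\le3$, apply Lemma 5.1. So assume that $|W|\ge4$ and that there is no nest point.

A vertex lying in only one maximal clique is then outside $W$, and so is its whole clique. Consequently:

(∗) Every vertex of a maximal clique meeting $W$ lies in at least two maximal cliques.

Let $T'$ be the smallest subtree of a clique tree $T$ containing all nodes that meet $W$. Root $T$ at a node $Z$ of maximum degree in $T'$. For each node $K\ne Z$, choose a vertex $\nu(K)\in K$ outside its parent. These vertices are distinct and lie outside $Z$.

Let $R\ne Z$ be a leaf of $T'$. It meets $W$, so by (∗) the vertex $\nu(R)$ also lies in a child $R'$ of $R$. Since $R'\notin T'$, both $\nu(R)$ and $\nu(R')$ lie outside $W$.

If $T'$ had at least four leaves, we would get $|V|\ge|W|+8\ge12$. So $T'-Z$ consists of at most three paths, which we call *legs*.

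We have $W\subseteq Z$. Otherwise choose $w\in W\setminus Z$ with the top of $T_w$ as deep as possible. Then $T_w$ is a segment of a leg. The traces $K\cap W$ weakly decrease along it, because no new vertex of $W$ can appear. This makes $w$ a nest point, a contradiction.

It follows that the traces weakly decrease along every leg. For $j=1,2,3$, let $A_j$ be the largest trace different from $W$ on the $j$th leg. Put $A_j=\varnothing$ if there is no such trace or no such leg.

Each vertex of $W$ lies in two incomparable traces, and hence in at least two of the $A_j$. So the three sets $W\setminus A_j$ are nonempty and pairwise disjoint. In particular, all $A_j$ are nonempty and there are three legs.

Let $t\ge3$ be the number of nodes of $T'-Z$. Count $W$, the vertices $\nu(K)$ for these $t$ nodes, and the three vertices $\nu(R')$. This gives
$$|W|+t+3\le11.$$
There are two possibilities:

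- $|W|=4$ and $t\le4$, in which case at least two of the $A_j$ have size $|W|-1$;
- $|W|=5$ and $t=3$, in which case at least one of the $A_j$ has size $|W|-1$.

In both cases, at most two nonempty traces have size at most $|W|-2$.

A family consisting of $W$ and two other sets is $\beta$-acyclic. Indeed, in any trace, either the two sets are comparable or a point in their difference is a nest point. Lemma 5.1 completes the induction. ∎

Since $H(C_4)$ has twelve vertices, the bound is sharp.

### Part 3: persistence

We recall why some independent set $A$ meets every maximal clique. Root a clique tree and visit its nodes in order of increasing depth. If the current node contains no chosen vertex, choose one of its vertices outside its parent (any vertex, at the root). An earlier chosen vertex adjacent to the new one would lie in the current node. So the chosen set $A$ is independent.

Then $|A\cap K|=1$ for every $K\in\mathcal C$, and therefore $P_{s+1}(G)/\mathbf 1_A=P_s(G)$. Apply Lemma 2.1. ∎

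### Part 4: the first failure can occur at any exponent

Let $F=C_{3k+1}$. Kozlov [K] proved that the independence complex $\operatorname{Ind}(F)$ is homotopy equivalent to $S^{k-1}$. He also proved that the independence complex of a path on $m$ vertices is contractible or homotopy equivalent to $S^{\lceil m/3\rceil-1}$.

Every maximal independent set of $F$ has at least $k+1$ elements. Thus $\Delta_{k+1}(F)$ is the full $k$-skeleton of $\operatorname{Ind}(F)$. It has nonzero reduced homology in degree $k-1$, so it is not Cohen–Macaulay. By Corollary 3.2, $J(H(F))^s$ is not CL for $s\ge k+1$.

For $s\le k$, we show that every $Q=Q(F,\kappa,s)$ is CL. If some $\kappa_e=0$, then $Q$ vanishes on $e$. It is then a packing set of a family consisting of the edges of a path, singletons, and the whole vertex set of the path. This family is $\beta$-acyclic, so Corollary 2.4 applies.

Assume now that all $\kappa_e\ge1$, and let $b\in Q$. Define a subgraph $F_b$ of $F$ as follows. Its vertices are those lying on no edge tight at $b$. Its edges are the edges $e$ between these vertices with $\kappa_e-b(e)=1$. The upper Koszul complex of $I(Q)$ at $x^{a-b}$ consists of the faces of $\operatorname{Ind}(F_b)$ of size at most $s-|b|$.

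Every tight edge meets the support of $b$. Hence $F_b$ has at least $3(k-|b|)+1$ vertices. It is either $F$ or a disjoint union of paths. Kozlov's results and the Künneth formula for joins give
$$\widetilde H_{i-1}(\operatorname{Ind}(F_b);\Bbbk)=0\quad\text{for }i<k-|b|.$$

Thus $\beta_{i,x^{a-b}}(I(Q))$ can be nonzero only for $i=s-|b|$, and $I(Q)$ has a linear resolution. Proposition 3.1 completes the proof. ∎
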